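\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\P{\mathbb P}\def\E{\mathbb E}\def\LL{\mathbb L}\def\V{\mathbb V}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cF{\mathcal F}\def\cS{\mathcal S}
\def\one{\mathbf 1}\def\eps{\varepsilon}

\title{Invariant measures of critical branching random walks\\ in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all cluster-invariant point processes of a critical branching random walk on $\Z^d$ whose offspring laws are i.i.d.\ in space and time. No stationarity in space, moment bound or growth condition is imposed on the point process. The dimension and the strength of the disorder are arbitrary. The role of the critical dimension is taken over by the phase transition of the directed polymer built from the mean offspring numbers. In weak disorder, critical point included, the invariant measures are the mixtures of a one-parameter family. In strong disorder only the empty configuration is invariant. We obtain the same classification for the discrete stochastic heat equation.
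\end{abstract}

\section{Introduction}
\subsection{Definition of the model and first notation}

Let $d\ge1$. Let $q$ be a random probability distribution on $\N$, the offspring law, and let $\xi=\sum_j jq(j)$ be its mean. We work under the following assumption.

\medskip\noindent
Hypothesis $\mathcal H$: the variable $\xi$ is positive and not constant, $\E\xi=1$, $\E\xi^p<\infty$ for every $p\in\R$, and $\E\sum_jj^2q(j)<\infty$.
\medskip

For instance, $q$ may be the Poisson law with mean $e^{\beta\omega-\beta^2/2}$, where $\omega$ is a standard Gaussian variable and $\beta>0$.

Our arguments follow ancestors, so we count generations backwards. \emph{Level $k$} is the set
$$\LL_k=\{(k,x):x\in\Z^d,\ k+x_1+\dots+x_d\text{ even}\},$$
and it carries generation $-k$. Put $\LL=\bigcup_{k\in\Z}\LL_k$ and $o=(0,0)$. We identify each even level with the set $\V$ of even sites of $\Z^d$. We write $z\to z'$ if $z'=z+(1,\pm e_i)$ for some $i$, and $|x|$ for the $\ell^1$ norm.

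The \emph{environment} consists of independent copies $q_z$, $z\in\LL$, of $q$, with means $\xi_z$. Given the environment, each particle at $z'$ independently has a number of children with law $q_{z'}$. Each child independently chooses one of the $2d$ sites $z$ with $z\to z'$, uniformly. We denote by $\Theta(z)$ the number of particles at $z$.

A point process on $\V$ is a random element of $\N^{\V}$. When it serves as an initial state, it is taken independent of the environment. Since the walk has period two, we call it \emph{cluster-invariant} if its law is reproduced after two generations.

We also consider the \emph{mass process}, or discrete stochastic heat equation. Its states lie in $[0,\infty)^{\V}$, and it evolves by
\begin{equation}\label{she}
u(z)=\frac1{2d}\sum_{z':\,z\to z'}\xi_{z'}u(z').
\end{equation}
Invariance again refers to two steps.

Given the environment, the mean number of descendants at $b$ of one particle at $z$ is
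$$Z(b,z)=\sum_{b=z_0\to z_1\to\dots\to z_n=z}\ \prod_{i=1}^n\frac{\xi_{z_i}}{2d}.$$
This is the partition function of a directed polymer. For $b\in\LL_k$ put $W_n(b)=\sum_{z\in\LL_{k+n}}Z(b,z)$, and write $W_n=W_n(o)$. The martingale $W_n(b)$ has a limit $W_\infty(b)$, which is either a.s.\ positive (\emph{weak disorder}) or a.s.\ zero (\emph{strong disorder}). Disorder is always strong when $d\le2$. When $d\ge3$ and $\xi=e^{\beta\omega}/\E e^{\beta\omega}$, there is $\beta_c\in(0,\infty]$ such that it is weak exactly for $\beta\le\beta_c$; see \cite{CY,JL2}.

``With high probability'' means with probability tending to one.

\subsection{Previous results}

In a constant environment the answer depends on the dimension. Bramson, Cox and Greven \cite{BCG1,BCG2} treated critical branching Brownian motion. Its only equilibrium is empty when $d\le2$, and its equilibria are the mixtures of one family of translation invariant laws when $d\ge3$. Klenke \cite{K} extended this to offspring laws with infinite variance. Rapenne \cite{R} gave a probabilistic proof in high dimension, in discrete time, for Gaussian, stable and finite-range steps. The difficulty in these works is that nothing is assumed about the equilibrium. The recent paper \cite{CCSZ} solves the same problem for supercritical branching Brownian motion on the line.

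With a random environment, the classical results concern translation invariant laws of finite intensity. See \cite[Chapter IX]{L2} for linear systems, \cite{GH} for interacting diffusions and \cite{BGK} for branching particles. For the semidiscrete stochastic heat equation with $d\ge3$ and small coupling, Hurth, Khanin and Navarro Lameda \cite{HKN} prove uniqueness of stationary solutions within a class of subexponential growth. I know of no earlier classification without such restrictions.

We use three facts about directed polymers.

\begin{thmA}
Assume $\mathcal H$.
\begin{enumerate}[(i)]
\item \cite[Theorem 2.1]{CSY} In weak disorder, $\sum_{k\ge1}\sum_{z\in\LL_k}(Z(o,z)/\xi_z)^2<\infty$ a.s.
\item \cite[Theorem 1.2]{CY} In weak disorder, for every bounded continuous $F$, the average $W_n^{-1}\sum_xZ(o,(n,x))F(x/\sqrt n)$ converges in probability to the mean of $F$ under the Gaussian law $\mathcal N(0,I/d)$.
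\item \cite{JL1,JL2} In strong disorder, $n^{-1}\log W_n$ converges a.s.\ to a negative constant.
\end{enumerate}
\end{thmA}

\subsection{Main results}

A \emph{test function} is a finitely supported $\varphi:\LL_0\to[0,1/2]$. Mark each particle at $b\in\LL_0$ with probability $\varphi(b)$. For $z\in\LL_k$, let $\phi_k(z)$ be the probability, given the environment, that a particle at $z$ has a marked descendant. We will see that
$$I(\varphi)=\lim_{k\to\infty}\sum_z\phi_k(z)$$
exists a.s. The \emph{density} of a translation invariant point process $\Theta$ is the conditional expectation of $\Theta(0)$ given the translation invariant events. A Poisson process with random intensity $X$ has density $X$.

The first theorem constructs the equilibria. It is of the classical kind.

\begin{thm}[Convergence Theorem]\label{cv}
Assume $\mathcal H$ and weak disorder. Start from a translation invariant point process whose density $X$ is a.s.\ finite. The population after $2n$ generations converges in law to a cluster-invariant point process $\Lambda^X_\infty$, characterized by
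$$\E\prod_{x\in\V}(1-\varphi(x))^{\Lambda_\infty^X(x)}=\E\,e^{-XI(\varphi)},$$
where $X$ is independent of the environment. The limit is non-trivial if $\P(X>0)>0$.
\end{thm}

Our main result says that there are no other equilibria.

\begin{thm}[Characterization of cluster-invariant measures]\label{charac}
Assume $\mathcal H$, and let $\Theta$ be any cluster-invariant point process.
\begin{enumerate}[(i)]
\item In weak disorder, $\Theta$ has the law of $\Lambda^X_\infty$ for some random variable $X$ with values in $[0,\infty)$.
\item In strong disorder, $\Theta$ is a.s.\ empty.
\end{enumerate}
\end{thm}

\begin{thm}[Stochastic heat equation]\label{mass}
Consider the mass process \eqref{she}.
\begin{enumerate}[(i)]
\item Under $\mathcal H$ and weak disorder, its invariant laws are exactly the laws of $(XW_\infty(b))_{b\in\LL_0}$, where $X\in[0,\infty)$ is independent of the environment.
\item Under $\mathcal H$ and strong disorder, the only invariant law is $\delta_0$.
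\item If $\E\xi=1$ is replaced in $\mathcal H$ by $\E\xi>1$, the only invariant law is $\delta_0$, whatever the disorder.
\end{enumerate}
\end{thm}

The exponential decay of $W_n$ does not suffice for the statements in strong disorder. A population that grows exponentially in space can compensate for it. Indeed there are vectors $\lambda\neq0$ for which $\sum_xZ(o,(n,x))e^{\lambda\cdot x}$ has growth rate zero, and each of them is a candidate for an equilibrium. Excluding these candidates is the longest part of the proof.

\subsection{Organisation of the paper}
\begin{itemize}
\item Section \ref{prelim} sets up a duality that covers both models.
\item Theorem \ref{cv} is proved in Section \ref{seccv}.
\item Section \ref{weak} proves part (i) of Theorems \ref{charac} and \ref{mass}.
\item Section \ref{strong} proves their remaining parts.
\item Section \ref{disc} discusses the hypotheses and the cases left open.
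\end{itemize}

\section{Preliminaries}\label{prelim}
\subsection{Duality}

Write $\langle\phi,\Theta\rangle=\sum_z\phi(z)\Theta(z)$. For the particle system, set
$$g_z(s)=1-\sum_jq_z(j)(1-s)^j,\qquad \kappa_z=\frac1{2\xi_z}\sum_jj(j-1)q_z(j),\qquad \cE(\Theta,\phi)=\prod_z(1-\phi(z))^{\Theta(z)}.$$
For the mass process, whose state we also call $\Theta$, set $g_z(s)=\xi_zs$, $\kappa_z=0$ and $\cE(\Theta,\phi)=e^{-\langle\phi,\Theta\rangle}$. Up to the end of Section \ref{weak}, every argument applies to both models.

In both cases $\E[\xi\kappa]<\infty$. The function $g_z$ is increasing and concave, $g_z'\le\xi_z$, and
\begin{equation}\label{gbounds}
\max\{g_z(1)s,\ \xi_zs(1-\kappa_zs)\}\le g_z(s)\le\xi_zs.
\end{equation}
Moreover $-\log\cE(\Theta,\phi)\ge\langle\phi,\Theta\rangle$, and the two sides are equivalent as $\max\phi\to0$.

Put $P\phi(z')=\frac1{2d}\sum_{z:\,z\to z'}\phi(z)$. Let $\cF_k$ be generated by the whole environment and by $\Theta$ in the levels $\ge k$. If $\phi$ is finitely supported in $\LL_{k-1}$, then
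\begin{equation}\label{dual}
\E[\cE(\Theta,\phi)\mid\cF_k]=\cE(\Theta,g(P\phi)),
\end{equation}
where $g$ acts as $g_z$ at the site $z$. The \emph{dual} of a test function $\varphi$ is therefore defined by
$$\phi_0=\varphi,\qquad s_k=P\phi_{k-1},\qquad \phi_k=g(s_k).$$
For particles this is the function $\phi_k$ of the introduction. It depends only on the environment in levels $1,\dots,k$. We write $\phi^t_k$ and $s^t_k$ for the dual of $t\varphi$, $0<t\le1$. Both are increasing and concave in $t$.

An invariant law extends to a process $(\Theta(z))_{z\in\LL}$ that is stationary under even shifts of the level. Let $\cG_k$ be generated by $\Theta$ in the levels $\ge k$ and by the environment in the levels $>k$. The environment in the levels $\le k$ is independent of $\cG_k$. By \eqref{dual},
\begin{equation}\label{const}
\E\,\cE(\Theta,\phi_k)=\E\,\cE(\Theta,\varphi)\qquad\text{for all }k\ge0.
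\end{equation}

\subsection{Three elementary lemmas}

Let $\bar\phi_k(z)=\sum_b\varphi(b)Z(b,z)$ be the solution of the linearized recursion. Let $\kappa_k^*$ be the maximum of $\kappa_z$ over the support of $\bar\phi_k$.

\begin{lem}\label{lin}
There are $\rho_k\in(0,1]$ with $1-\rho_k\le\kappa_k^*\|\bar\phi_{k-1}\|_1$ such that
$$\rho_1\cdots\rho_k\,\bar\phi_k\le\phi_k\le\bar\phi_k.$$
Moreover $\kappa^*_k=O(k^{2d+4})$ a.s.
\end{lem}
\begin{proof}
Let $\rho_k$ be the minimum of $\phi_k(z)/(\xi_zs_k(z))$ over the support of $s_k$. The inequalities follow from \eqref{gbounds} by induction. By Cauchy--Schwarz, $(\E\kappa^{1/2})^2\le\E[\xi\kappa]\,\E\xi^{-1}<\infty$. Hence $\P(\kappa_k^*>k^{2d+4})=O(k^{-2})$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{lem}\label{level}
Let $(A_z)_{z\in\LL_k}$ be non-negative, finitely supported and independent of the environment in level $k$. For a constant $c_0>0$ that depends only on the law of $q$,
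$$\P\Big(\sum A_z>x\Big)\le2\,\P\Big(\sum g_z(1)A_z>c_0x\Big)\qquad(x>0).$$
If, along a sequence of such arrays, $\sum A_z$ is tight and $\max A_z\to0$ in probability, then $\max\xi_zA_z\to0$ in probability.
\end{lem}
\begin{proof}
Choose $c_0$ with $\P(g_z(1)<2c_0)\le1/4$. With conditional probability at least $1/2$, the sites where $g_z(1)<2c_0$ carry at most half of $\sum A_z$. This gives the first claim. For the second, the conditional mean of $\sum(\xi_zA_z)^2$ is at most $\E\xi^2\,\max A_z\sum A_z$.
\end{proof}

\begin{lem}\label{tight}
Let $\Theta$ be invariant. As $t\to0$, both $\langle\phi_k^t,\Theta\rangle$ and $\langle s_k^t,\Theta\rangle$ tend to $0$ in probability, uniformly in $k$. The sequences $\langle\phi_k,\Theta\rangle$ and $\langle s_k,\Theta\rangle$ are tight.
\end{lem}
\begin{proof}
By \eqref{const}, $\E e^{-\langle\phi^t_k,\Theta\rangle}\ge\E\,\cE(\Theta,t\varphi)$, which tends to $1$. Lemma \ref{level} with $A_z=s^t_k(z)\Theta(z)$ transfers the conclusion to $s^t_k$. Tightness follows because $\phi_k^t\ge t\phi_k$ and $s^t_k\ge ts_k$.
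\end{proof}

\section{Proof of Theorem \ref{cv}}\label{seccv}

\paragraph{Strategy of the proof.} In weak disorder the dual keeps a positive mass and spreads out. It therefore sees a translation invariant configuration only through its density.
\medskip

We assume weak disorder in this section and the next. The sequence $\|\phi_k\|_1$ is a non-negative supermartingale, so it converges to a limit $I(\varphi)\le\sum_b\varphi(b)W_\infty(b)$. For the mass process this is an equality. By Theorem A(i),
\begin{equation}\label{l2}
\sum_k\|s_k\|_2^2<\infty\quad\text{a.s.},\qquad\text{so that}\qquad\max s_k\to0,\quad\max\phi_k\to0.
\end{equation}

\begin{lem}\label{persist}
There is a test function $\varphi$ with $\P(I(\varphi)>0)>0$.
\end{lem}
\begin{proof}
Take $\varphi=t\one_{\{o\}}$ and put $\hat Z(y)=Z(o,y)/\xi_y$. By \eqref{gbounds},
$$\bar\phi_k-\phi_k\le\xi P(\bar\phi_{k-1}-\phi_{k-1})+t^2\xi\kappa\hat Z^2.$$
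Iterating this inequality gives
$$\|\phi_k\|_1\ge tW_k-t^2\sum_{j=1}^k\sum_{y\in\LL_j}\xi_y\kappa_y\hat Z(y)^2W_{k-j}(y).$$
Keep in the double sum only those $j$ for which $\sum_{i\le j}\sum_{y\in\LL_i}\hat Z(y)^2\le M$. This condition depends only on the levels below $j$, so the restricted sum has mean at most $M\E[\xi\kappa]$. By Theorem A(i), the double sum is therefore tight in $k$. Since $\inf_kW_k>0$ a.s., there are $t,c>0$ with $\P(\|\phi_k\|_1\ge c)\ge1/2$ for all $k$.
\end{proof}

\begin{lem}\label{ergodic}
Let $\Theta$ be a translation invariant non-negative field on $\V$, independent of the environment, with density $X\in[0,\infty]$. Along even $k$, in probability, $\langle\phi_k,\Theta\rangle\to XI(\varphi)$ on $\{X<\infty\}$, and $\langle\phi_k,\Theta\rangle\to\infty$ on $\{X=\infty,\ I(\varphi)>0\}$.
\end{lem}
\begin{proof}
Put $a_k(\tau)=\sum_x\phi_k(k,x)e^{i\tau\cdot x}$ and $\hat p(\tau)=d^{-1}\sum_j\cos\tau_j$. We have $|\phi_k-\xi s_k|\le\xi\kappa s_k^2$. Hence, given the levels below $k$, the mean of $|a_k-\hat pa_{k-1}|$ is at most $C(\|s_k\|_2+\|s_k\|_2^2)$. By \eqref{l2}, $a_k-\hat pa_{k-1}\to0$ in probability. Also $\sup_k\|\phi_k\|_1<\infty$ a.s. It follows that $a_k(\tau)\to0$ in probability whenever $|\hat p(\tau)|<1$. The remaining values of $\tau$ define the trivial character of $\V$.

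Let $X_M$ be the density of $\Theta\wedge M$. The spectral measure $\sigma$ of the field $\Theta\wedge M-X_M$ has no atom at the trivial character. Given the environment, $\langle\phi_k,\Theta\wedge M-X_M\rangle$ has second moment $\int|a_k|^2d\sigma$, which tends to $0$ in probability. Thus $\langle\phi_k,\Theta\wedge M\rangle\to X_MI(\varphi)$.

Finally $X_M\uparrow X$. On $\{X<\infty\}$, the remainder $\langle\phi_k,\Theta-\Theta\wedge M\rangle$ has conditional mean $(X-X_M)\|\phi_k\|_1$, given the environment and the translation invariant events. Letting $M\to\infty$ gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cv}]
By \eqref{dual}, \eqref{l2} and Lemma \ref{ergodic}, the mean of $\cE(\cdot,\varphi)$ after $2n$ generations converges to $\E e^{-XI(\varphi)}$. This limit tends to $1$ if $\varphi$ is replaced by $t\varphi$ and $t\to0$. The populations therefore converge in law. The dynamics has finite range and is Feller, so the limit is invariant. It is non-trivial by Lemma \ref{persist}.
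\end{proof}

For the mass process, the same proof gives the invariant limit $XW_\infty(\cdot)$.

\section{Characterization of invariant measures in weak disorder}\label{weak}

\paragraph{Strategy of the proof.} Let $\Theta$ be invariant. By Lemma \ref{ergodic}, it is enough to prove that $\Theta$ is translation invariant. We first show that $\Theta$ grows subexponentially in space. We deduce that, for most $k$, no single site carries a visible part of $\langle\phi_k,\Theta\rangle$. At such levels the environment averages out, and the problem reduces to one for the heat equation without noise.

\subsection{Subexponential growth}

\begin{lem}\label{travel}
For every $\eps>0$ there are even integers $N=N(n)=O(n)$ such that
$$\E\log^-Z(o,(N,y))\le\eps n$$
for all large $n$ and all $y\in\V$ with $|y|\le2n$.
\end{lem}
\begin{proof}
Let $M>1$, let $m$ be even, and let $e$ be one of the vectors $\pm e_i$. Put
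$$B_e=\{x\in\V:|x-M\sqrt m\,e|\le\sqrt m\},\qquad Y=\sum_{x\in B_e}Z(o,(m,x)).$$
By Theorem A(ii), there is $c(M)>0$ with $\P(Y\ge c(M))\ge1/2$ for large $m$.

Let $Y^{(k)}$ be obtained from $Y$ by setting the weights in level $k$ equal to $1$. Then $Y/Y^{(k)}$ is a convex combination of those weights, with coefficients independent of them. Since $(\log x)^2\le x+1/x$, Jensen's inequality gives $\E\log^2(Y/Y^{(k)})\le\E\xi+\E\xi^{-1}$. By the Efron--Stein inequality, $\operatorname{Var}\log Y\le Cm$. Consequently, for $m$ large depending on $M$,
\begin{equation}\label{block}
\E\log^-\max_{x\in B_e}Z(o,(m,x))\le C_1\sqrt m,
\end{equation}
where $C_1$ does not depend on $M$. Fix $M>1+4C_1/\eps$, and then fix such an $m$.

Start from $x_0=0$. Given $x_j$, let $e$ be the direction of the largest coordinate of $y-x_j$. Choose $x_{j+1}\in x_j+B_e$ to maximize $Z((jm,x_j),((j+1)m,\cdot))$. The distance to $y$ decreases by at least $(M-1)\sqrt m$ whenever it is at least $dM\sqrt m$. In any case it increases by at most $(M+1)\sqrt m$. After $J=\lceil2n/((M-1)\sqrt m)\rceil$ blocks, it is therefore at most a fixed even integer $R$. Join $x_J$ to $y$ in $R$ steps and set $N=Jm+R$. By \eqref{block}, the expectation in the statement is at most $JC_1\sqrt m+O(1)\le\eps n$.
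\end{proof}

\begin{lem}\label{growth}
For every $\eps>0$, with high probability, $\Theta(0,y)\le e^{\eps n}$ for all $|y|\le2n$.
\end{lem}
\begin{proof}
Take $N$ from Lemma \ref{travel}, applied with $\eps/12$. Consider the dual of $t\one_{\{o\}}$, where $t=e^{-\eps n/3}$. By Lemma \ref{lin}, with high probability $\phi_N\ge\frac t2Z(o,\cdot)$.

On the event that $\Theta(N,y)>e^{\eps n}$ for some $|y|\le2n$, choose such a $y$ as a function of $\Theta$ in level $N$. With conditional probability at least $3/4$, we have $Z(o,(N,y))\ge e^{-\eps n/3}$. Together these bounds give $\langle\phi_N,\Theta\rangle\ge\frac12e^{\eps n/3}$. By Lemma \ref{tight}, the event in question has probability tending to zero. Levels $0$ and $N$ have the same law, so the lemma follows.
\end{proof}

\subsection{No site carries a visible contribution}

The next proof studies the weights along an ancestral line. Subexponential growth forces them to follow the size-biased law, whereas a crowded site would favour smaller weights.

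\begin{lem}\label{deloc}
For every test function and every $\eta>0$,
$$\frac1n\sum_{k=1}^n\P\Big(\max_z\phi_k(z)\Theta(z)\ge\eta\Big)\longrightarrow0.$$
\end{lem}
\begin{proof}
Fix $t\in(0,1]$ and consider the dual of $t\varphi$. We omit the superscript $t$ until the last step. Put $w_k=\partial_t\phi_k$. Then
$$w_0=\varphi,\qquad w_k=g'(s_k)\,Pw_{k-1},\qquad 0\le tw_k\le\phi_k,$$
the last inequality by concavity.

For $z\in\LL_k$, let $D(z)$ be minus the derivative of $\cE(\Theta,\phi)$ with respect to $\phi(z)$, at $\phi=\phi_k$. Then $0\le D(z)\le\Theta(z)$. Also $\sum\phi_k(z)D(z)\le1$: for particles this sum is the probability of exactly one success in independent trials, and for masses it has the form $xe^{-x}$. Hence
\begin{equation}\label{total}
\sum_{z\in\LL_k}w_k(z)D(z)\le1/t.
\end{equation}
Differentiating \eqref{dual} gives, for $z\in\LL_k$,
\begin{equation}\label{Drec}
\E[D(z)\mid\cF_{k+1}]=\frac1{2d}\sum_{z':\,z\to z'}g'_{z'}(s_{k+1}(z'))D(z').
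\end{equation}
Choose $\xi_*$ with $0<\P(\xi>\xi_*)<1$, and put $f(x)=\one_{\{x>\xi_*\}}-\E[\xi;\xi>\xi_*]$. Thus $|f|\le1$ and $\E[\xi f(\xi)]=0$. We estimate
$$F_k=\E\sum_{z\in\LL_k}f(\xi_z)w_k(z)D(z)$$
in two ways.

\emph{Step 1: a lower bound.} Let $n$ be even. Give each path $\gamma_0\to\dots\to\gamma_n$ starting in $\LL_0$ the weight
$$\varphi(\gamma_0)\,D(\gamma_n)\prod_{k=1}^n\frac{g'_{\gamma_k}(s_k(\gamma_k))}{2d}.$$
The total weight is at most $1/t$, by \eqref{total}. By \eqref{Drec}, $F_k$ is the expectation of the weighted sum of $f(\xi_{\gamma_k})$ over paths.

Let $\delta>0$. By Lemma \ref{growth}, with high probability $D(\gamma_n)\le e^{\delta^2n/4}$ for all paths of positive weight. Use $g'\le\xi$, and apply Hoeffding's inequality under the size-biased law of $\xi$. On that event, the paths with $\sum_kf(\xi_{\gamma_k})\le-\delta n$ have expected total weight at most $\|\varphi\|_1e^{\delta^2n/4}e^{-\delta^2n/2}$. Since $\delta$ is arbitrary,
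\begin{equation}\label{Flow}
\liminf_{n\to\infty}\frac1n\sum_{k=1}^nF_k\ge0.
\end{equation}

\emph{Step 2: an upper bound.} For $z\in\LL_k$ put
$$A_z=s_k(z)\Theta(z),\qquad B_z=Pw_{k-1}(z)\Theta(z)\le A_z/t,\qquad A=\sum_zA_z.$$
These variables are independent of the environment in level $k$. Averaging over that level turns the sum defining $F_k$ into $\sum_zB_zJ_zR_z$. For particles,
$$J_z=\E_q\big[f(\xi)g'(s)(1-g(s))^{\Theta(z)-1}\big]\Big|_{s=s_k(z)},\qquad R_z=\prod_{y\ne z}\E_q\big[(1-g(s_k(y)))^{\Theta(y)}\big],$$
where $\E_q$ averages over one offspring law. For masses, both powers of $1-g$ are replaced by $e^{-g\Theta}$. We have $R_z\le1$. By Jensen's inequality, $R_z\ge e^{-2A}$ when $\max s_k\le1/2$.

Put $J(a)=\E[f(\xi)\xi e^{-\xi a}]$. This function is continuous. It is negative for $a>0$, because it equals $\E[f(\xi)\xi(e^{-\xi a}-e^{-\xi_*a})]$. For masses, $J_z=J(A_z)$. For particles and fixed $q$,
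$$\sup_{N\ge1}\big|g'(s)(1-g(s))^{N-1}-\xi e^{-\xi sN}\big|\longrightarrow0\qquad(s\to0),$$
and the supremum is at most $\xi$. So if $B_z>0$ and $s_k(z)\le\delta$, then $|J_z-J(A_z)|\le r(\delta)$, where $r(\delta)\to0$ as $\delta\to0$.

Let $t\eta<M<M'$ and $\delta\le1/2$. On the event $\{A\le M',\ \max s_k\le\delta\}$ we replace $J_z$ by $J(A_z)\le0$. On its complement we use \eqref{total}. This gives
\begin{multline*}
F_k\le-c\,\P\big(\max B_z\ge\eta,\ A\le M,\ \max s_k\le\delta\big)\\
+t^{-1}\big(M'r(\delta)+\P(A>M')+\P(\max s_k>\delta)\big),
\end{multline*}
with $c=\eta e^{-2M}\min_{[t\eta,M]}|J|>0$. Combine this with \eqref{Flow}, \eqref{l2} and the tightness of $A$. Let successively $n\to\infty$, $\delta\to0$, $M'\to\infty$ and $M\to\infty$. We find that $\max_zB_z\to0$ in probability when $k$ is chosen uniformly in $\{1,\dots,n\}$.

\emph{Step 3: integration in $t$.} Restoring the superscripts,
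$$\max_zs^1_k(z)\Theta(z)\le\langle s_k^\eps,\Theta\rangle+\int_\eps^1\max_zB^t_z\,dt.$$
The integrand is at most $\langle s^1_k,\Theta\rangle/\eps$, which is tight. So the integral tends to $0$ in probability for uniform $k$. By Lemma \ref{tight}, the first term is small when $\eps$ is small. Since $\phi_k\le\xi s_k$, Lemma \ref{level} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{charac}(i) and \ref{mass}(i)}

\begin{lem}\label{transl}
The law of $\Theta$ is translation invariant.
\end{lem}
\begin{proof}
Fix a test function $\varphi$, and take a copy of $\Theta$ on $\V$ independent of its dual. For even $k$ and $y\in\V$, put
$$h_k(y)=\sum_x\phi_k(x)\Theta(x+y).$$
This variable has the law of $\langle\phi_k,\Theta\rangle$ for the translated test function $\varphi(\cdot-y)$. It is therefore tight, and by \eqref{const} and \eqref{l2},
\begin{equation}\label{hlaw}
\E e^{-h_k(y)}\longrightarrow\E\,\cE(\Theta,\varphi(\cdot-y)).
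\end{equation}
By Lemma \ref{deloc} and a diagonal argument, there is a sequence of even $k$ along which $\max_x\phi_k(x)\Theta(x+y)\to0$ in probability for every $y$. We may assume that along this sequence the field $h_k$ converges in law to a field $h$.

Let $\Theta'$ be obtained from $\Theta$ by two generations in a fresh environment, and define $h'_k$ from $\Theta'$. Then $h'_k$ has the law of $h_k$. Its conditional mean given $(\phi_k,\Theta)$ is $P^2h_k$, where $P$ acts as the transition operator of simple random walk.

Given $\Theta$, the variables $\Theta'(x)$ have finite range of dependence. By Minkowski's inequality, the second moment of $\Theta'(x)$ is at most $C\sum_{|e|\le2}\Theta(x+e)^2$. So the conditional variance of $h_k'(y)$ is at most
$$C\sum_{|e|\le2}\sum_x\phi_k(x)^2\Theta(x+y+e)^2,$$
which tends to $0$ in probability. Therefore $P^2h$ has the law of $h$.

We finish with a comparison of heat kernels, as in \cite{BCG2,R}. On $\V$, the transition probabilities of simple random walk satisfy
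$$p_{2n}(x)\le Cn^{-d/2}e^{-|x|^2/Cn},\qquad p_{2n}(x)\ge C^{-1}n^{-d/2}e^{-C|x|^2/n}\quad\text{for }|x|\le n/C.$$
Fix $y\in\V$ and a large integer $K$. Use the local limit theorem for $|x|\le M\sqrt n$ and these bounds for $|x|>M\sqrt n$, and then let $M\to\infty$. This gives
$$|p_{2n}(x)-p_{2n}(x-y)|\le\eps_n\,p_{2Kn}(x)\quad\text{for all }x\in\V,\qquad\eps_n\to0.$$
Hence $|P^{2n}h(0)-P^{2n}h(y)|\le\eps_nP^{2Kn}h(0)$. The left side has the law of $|h(0)-h(y)|$, and the right side has the law of $\eps_nh(0)$. So $h(y)=h(0)$ a.s. By \eqref{hlaw}, $\E\,\cE(\Theta,\varphi(\cdot-y))$ does not depend on $y$.
\end{proof}

Let $X$ be the density of $\Theta$. If $\P(X=\infty)>0$, Lemmas \ref{persist} and \ref{ergodic} contradict the tightness in Lemma \ref{tight}. So $X$ is finite. By Section \ref{seccv}, the process started from $\Theta$ converges to $\Lambda_\infty^X$, or to $XW_\infty(\cdot)$ for the mass process. Since $\Theta$ is invariant, it has the law of this limit. \qed

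\section{Characterization of invariant measures in strong disorder}\label{strong}

\paragraph{Strategy of the proof.} An equilibrium produces a stationary solution $u$ of \eqref{she}. We insert extra generations in the remote past of $u$, with favourable weights at one place. This shows that some part of $u$ grows in space no faster than a fractional moment of $Z$ decays. An estimate on fractional moments then shows that such growth cannot sustain $u$.

\subsection{Reduction to the mass process}

A \emph{stationary solution} is a random field $u:\LL\to[0,\infty)$ with the following properties.
\begin{itemize}
\item It solves \eqref{she}.
\item For each $k$, the weights in the levels $\le k$ are independent of $\cG_k$. From now on, $\cG_k$ is generated by $u$ in the levels $\ge k$ and by the weights in the levels $>k$.
\item The law of $u(2k,0)$ does not depend on $k$.
\end{itemize}

\begin{prop}\label{nosol}
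Suppose that $\E\xi>1$, or that $\E\xi=1$ and the disorder is strong. Then every stationary solution vanishes a.s.
\end{prop}

This contains parts (ii) and (iii) of Theorem \ref{mass}. It also implies the result for particles.

\begin{proof}[Proof of Theorem \ref{charac}(ii)]
We have $\E[\Theta(b)\mid\cF_k]=\sum_{z\in\LL_k}Z(b,z)\Theta(z)$. As $k\to\infty$, this converges a.s.\ in $[0,\infty]$ to
$$u(b)=\E\Big[\Theta(b)\Bigm|\bigcap_k\cF_k\Big].$$
Indeed, the reverse martingale theorem applies on each event $\{u(b)\le M\}$, and truncating $\Theta(b)$ deals with the event $\{u(b)=\infty\}$.

By Theorem A(iii) and Lemma \ref{lin}, $\prod_k\rho_k>0$ a.s. Lemma \ref{tight} then shows that $\langle\bar\phi_k,\Theta\rangle$ is tight. So $u$ is finite on $\LL_0$. By stationarity and \eqref{she}, it is finite everywhere. Its expression as a limit shows that it is a stationary solution. Hence $u=0$, and so $\Theta=0$.
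\end{proof}

In the rest of this section we prove Proposition \ref{nosol}, and we allow $\E\xi\ge1$.

\subsection{Fractional moments}

For $\lambda\in\R^d$ put $W_n^\lambda=\sum_xZ(o,(n,x))e^{\lambda\cdot x}$. The proof of the next lemma uses high peaks of the partition function that are built in logarithmic time. I take this device from Junk and Lacoin \cite{JL1,JL2}.

\begin{lem}\label{frac}
Suppose that $\E W_1^\lambda>1$. Suppose also that, for some $\theta\in(0,1]$,
$$\E\big[(Z(o,(n,x))e^{\lambda\cdot x})^\theta\big]\le1\qquad\text{for all }(n,x).$$
Then there is $\delta>0$ such that $W^\lambda_n\le e^{-\delta n}$ with high probability.
\end{lem}
\begin{proof}
For $z=(k,x)$ and $z'=(k',x')$, put $\ell(z,z')=\log Z(z,z')+\lambda\cdot(x'-x)$. Then $\ell(z,z'')\ge\ell(z,z')+\ell(z',z'')$. For $\theta\le1$, the sequence
$$A_n(\theta)=\sum_{z\in\LL_n}\E e^{\theta\ell(o,z)}$$
is submultiplicative, and it bounds $\E(W_n^\lambda)^\theta$. So the lemma holds if $A_n(\theta)<1$ for some $n$ and some $\theta\in(0,1]$. We assume instead that all these numbers are at least $1$, and we derive a contradiction.

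Let $\theta_*$ be the supremum of the $\theta\in(0,1]$ such that $\E e^{\theta\ell(o,z)}\le1$ for all $z$. This property holds on all of $(0,\theta_*]$. Since $A_n(1)$ grows exponentially, $\theta_*<1$.

Let $\mathcal C_m$ be the set of sites in levels $1,\dots,m$ that can be reached from $o$. It has at most $m^{d+2}$ elements for large $m$. Put
$$\Sigma_m(\theta)=\sum_{z\in\mathcal C_m}\E e^{\theta\ell(o,z)},\qquad \sigma(\theta)=\limsup_{m\to\infty}\frac{\log\Sigma_m(\theta)}{\log m}.$$
On $(0,\theta_*)$, the function $\sigma$ is convex and takes values in $[1,d+1]$. So it has a finite limit at $\theta_*$. Put $\delta=1/20$. Choose $\eps>0$ so small that, with $\theta=\theta_*-2\eps$ and $\theta'=\theta_*+\eps$,
$$\theta>0,\qquad\theta'\le1,\qquad\sigma(\theta+\eps)<\sigma(\theta)+\delta,\qquad\theta_*\delta/\eps\ge3d+6.$$
Let $m\to\infty$ along a sequence with $\Sigma_m(\theta)=m^{\sigma(\theta)+o(1)}$, and put $h=(\delta/\eps)\log m$. The events $\{\ell(o,z)>h\}$ contribute at most $m^{-\delta}\Sigma_m(\theta+\eps)$ to $\Sigma_m(\theta)$. Hence, for large $m$,
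$$\Sigma':=\sum_{z\in\mathcal C_m}\E\big[e^{\theta\ell(o,z)};\,\ell(o,z)\le h\big]\ge\tfrac12\Sigma_m(\theta)\ge m/2.$$

\emph{Peaks.} Since $\theta'>\theta_*$, there is $z_0$ with $\E e^{\theta'\ell(o,z_0)}>1$. Let $\mathcal I$ be the Cram\'er transform of $\ell(o,z_0)$. By Legendre duality, there are $0<a<a_1$ with $\mathcal I(a_1)<\theta'a$. Cram\'er's theorem and superadditivity give
$$\P(\ell(o,jz_0)\ge aj)\ge e^{-\theta'aj}\qquad\text{for large }j.$$
Choose $j$ with $t:=aj\in[3h,4h]$. Put $\zeta=jz_0$, and let $\tau=O(\log m)$ be its level. Call $z$ a \emph{peak} if $\ell(z,z+\zeta)\ge t$. The probability $p$ of this event satisfies $e^{-\theta't}\le p\le e^{-\theta_*t}$. In particular,
\begin{equation}\label{peak}
e^{\theta t}p\ge m^{-12\delta},\qquad p\le e^{-3\theta_*h}.
\end{equation}

\emph{Concatenation.} For $z_1,z_2\in\mathcal C_m$, put $z=z_1+\zeta+z_2\in\mathcal C_{3m}$, $\ell_1=\ell(o,z_1)$ and $\ell_2=\ell(z_1+\zeta,z)$. Define
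$$T(z_1,z_2)=e^{\theta(\ell_1+t+\ell_2)}\,\one\{\ell_1\le h,\ \ell_2\le h,\ z_1\text{ is a peak}\}.$$
Then $T(z_1,z_2)\le e^{\theta\ell(o,z)}$. By independence, $\sum\E T(z_1,z_2)=\Sigma'^2e^{\theta t}p$.

Call $z_1$ \emph{isolated} if $\mathcal C_m$ contains no peak at $\ell^\infty$ distance greater than $2\tau$ from $z_1$. Two sites at such a distance are peaks independently of each other. By \eqref{peak}, the terms with $z_1$ not isolated contribute at most
$$|\mathcal C_m|^3e^{2\theta h}e^{\theta t}p^2\le m^{3d+6}e^{-\theta_*h}e^{\theta t}p\le e^{\theta t}p.$$
This is less than half of the total.

In any environment, $\mathcal C_m$ contains at most $(4\tau+1)^{d+1}$ isolated peaks. Moreover $z$ and $z_1$ determine $z_2$. Therefore
$$(4\tau+1)^{d+1}\,\Sigma_{3m}(\theta)\ge\tfrac18\,m^{-12\delta}\,\Sigma_m(\theta)^2.$$
This gives $\sigma(\theta)\ge2\sigma(\theta)-12\delta$, which contradicts $\sigma(\theta)\ge1$.
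\end{proof}

\subsection{Decomposition into families}

Let $u$ be a stationary solution, and fix a realization. If $u(b)>0$, let $\mu_b$ be the law of the Markov chain $(\gamma_k)$, indexed by the levels, that starts at $b$ and makes the step $z\to z'$ with probability $\xi_{z'}u(z')/(2d\,u(z))$. It visits $z$ with probability $Z(b,z)u(z)/u(b)$.

For a tail event $a$ of the path, put $u_a(b)=u(b)\mu_b(a)$, with $u_a(b)=0$ if $u(b)=0$. This function solves \eqref{she}. A \emph{family} is an atom of the tail $\sigma$-field, modulo the events $a$ with $u_a\equiv0$. There are at most countably many families, and $\sum_au_a\le u$. The families are the atoms of the exit law of the chain on its Martin boundary \cite{D}, so the functions $u_a$ can be enumerated measurably.

A non-negative solution of \eqref{she} that vanishes on one level vanishes everywhere. Hence, for each $k$, the families and the values of $u_a$ in the levels $\ge k$ are determined by $\cG_k$. In particular, changing weights in the levels $\le k$ does not alter them.

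When $u_a(b)>0$, put
$$\pi^a_b(z)=Z(b,z)u_a(z)/u_a(b).$$
This is the probability of visiting $z$ under $\mu_b(\cdot\mid a)$.

\begin{lem}\label{fam}
The following limits hold as $k\to\infty$.
\begin{enumerate}[(i)]
\item If $u_a(b)>0$ and $u_a(b')>0$, then $\sum_{z\in\LL_k}|\pi_b^a(z)-\pi^a_{b'}(z)|\to0$.
\item $\sum_a\sum_{z\in\LL_k}Z(b,z)\min\{u_a(z),u(z)-u_a(z)\}\to0$.
\item $\max_{z\in\LL_k}Z(b,z)\big(u(z)-\sup_au_a(z)\big)\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The measures $\mu_b(\cdot\mid a)$ and $\mu_{b'}(\cdot\mid a)$ agree on the tail $\sigma$-field. By the reverse martingale theorem, the total variation distance between their restrictions to $\sigma(\gamma_j,j\ge k)$ tends to $0$.

(ii) For any tail event $a$, L\'evy's $0$--$1$ law gives $u_a(\gamma_k)/u(\gamma_k)\to\one_a$, $\mu_b$-a.s. So the inner sum tends to $0$. It is also at most $u_a(b)$, and dominated convergence applies.

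(iii) Partition the path space into finitely many tail events $a_i$, each of which is a family or satisfies $u_{a_i}(b)\le\eps$. By L\'evy's law, $\sum_zZ(b,z)(u(z)-\max_iu_{a_i}(z))\to0$. For the events that are not families, $Z(b,z)u_{a_i}(z)\le\eps$. So the upper limit in (iii) is at most $\eps$.
\end{proof}

Call $u$ \emph{delocalized} if, for every $b$, $\max_{z\in\LL_k}Z(b,z)u(z)\to0$ in probability. When this fails, the mass of a family can be changed by resampling a single weight, arbitrarily far in the past. We show that this forces a power-law tail. The mechanism is similar to the one that produces exponential intensities for competing particles in \cite{L1,RA}.

\begin{lem}\label{tail}
Suppose that $u$ is not delocalized. There are constants $\eta,\delta,C>0$ and $\theta\in(0,1]$, and a random collection $\cS$ of families, with the following properties. The collection $\cS$ is non-empty with positive probability, and it is determined by $\cG_k$ for every $k$.
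\begin{enumerate}[(a)]
\item For all $b\in\LL$, $K>0$ and $t\ge0$,
$$\P\big(\exists a\in\cS:\ u_a(b)>Ke^t,\ u(b)-u_a(b)\le K\big)\le Ce^{-\theta t}.$$
\item If $\P(\exists a\in\cS:u_a(b)>y)\ge\alpha$ for some $y,\alpha>0$, then for infinitely many $k$,
$$\P\big(\exists a\in\cS,\ \exists z\in\LL_k:\ Z(b,z)u_a(z)\ge\eta^2y/2\big)\ge\alpha\delta/2.$$
\end{enumerate}
\end{lem}
\begin{proof}
Fix compact intervals $J_-,J_+\subset(0,\infty)$ with $\max J_-<\min J_+$, each of which contains $\xi$ with positive probability. Let $\xi'$ be an independent copy of $\xi$.

\emph{Step 1: the type of a family.} Let $b_0$ be a site at which delocalization fails. The variables $A_z=Z(b_0,z)u(z)/\xi_z$, $z\in\LL_k$, are independent of the weights in level $k$, and $\sum\xi_zA_z=u(b_0)$. By Lemma \ref{level} for the mass process, $\sum A_z$ is tight and $\max A_z$ does not tend to $0$ in probability. The maximizing site has its weight in $J_-$ with conditional probability $\P(\xi\in J_-)$. Using Lemma \ref{fam}(iii), we find $\eta\in(0,1)$ such that, for infinitely many $k$,
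\begin{equation}\label{loc}
\P\big(u(b_0)\le1/\eta,\ \exists a,\ \exists z\in\LL_k:\ \xi_z\in J_-,\ Z(b_0,z)u_a(z)\ge\eta\big)\ge\eta.
\end{equation}
On this event, $u_a(b_0)\ge\eta$ and $\pi^a_{b_0}(z)\ge\eta^2$.

Put $\chi(\pi)=(\pi-\eta^2/2)_+$. If $\xi_z$ is replaced by $\xi'$, then $\pi=\pi_b^a(z)$ becomes
$$\pi'=\frac{\pi\xi'}{\pi\xi'+(1-\pi)\xi_z}.$$
With $\E'$ denoting the average over $\xi'$, define
\begin{align*}
p_k^+(a,b)&=\sum_{z\in\LL_k}\E'\big[\one\{\xi_z\in J_-,\ \xi'\in J_+\}\,\chi(\pi)\big],\\
p_k^-(a,b)&=\sum_{z\in\LL_k}\E'\big[\one\{\xi_z\in J_+,\ \xi'\in J_-\}\,\chi(\pi')\big].
\end{align*}
Both numbers lie in $[0,1]$. Both are Lipschitz functions of $(\pi_b^a(z))_{z\in\LL_k}$ for the $\ell^1$ norm, uniformly in $k$.

Consider the finite measure
$$\mathcal M[\,\cdot\,]=\E\Big[\one\{u(b_0)\le1/\eta\}\sum_{a:\,u_a(b_0)\ge\eta}(\,\cdot\,)\Big]$$
on pairs consisting of a realization and a family. By the Banach--Saks theorem in $L^2(\mathcal M)$, we can choose levels $k_1<k_2<\cdots$ satisfying \eqref{loc} such that the averages
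$$\frac1n\sum_{j\le n}p^\pm_{k_j}(a,b_0)$$
converge in $L^2(\mathcal M)$. Along a deterministic sequence of values of $n$, they converge $\mathcal M$-a.e.

For an arbitrary family $a$, form these averages with any $b$ such that $u_a(b)>0$. Let the \emph{type} $(p^+(a),p^-(a))$ be their limit along that sequence if it exists, and $(0,0)$ otherwise. By Lemma \ref{fam}(i), the type does not depend on $b$. Taking $b$ in level $k$ shows that it is determined by $\cG_k$, for every $k$. By \eqref{loc}, $\mathcal M[p^+]>0$.

\emph{Step 2: a balance relation.} Fix $b$ and $K$, and write $Y=u_a(b)$ and $V=u(b)-u_a(b)$. Let $G$ be a Borel set of types with $(0,0)\notin G$. Let $\psi$ be continuous, with $\one_{[0,K]}\le\psi\le\one_{[0,2K]}$. Let $F:[0,\infty)\to[0,1]$ be continuous and non-decreasing, and let it vanish on some interval $[0,y_0]$ with $y_0>0$.

Take $z\in\LL_k$ with $k$ above the level of $b$. Primes denote values after $\xi_z$ has been replaced by $\xi'$. Exchanging $\xi_z$ and $\xi'$ preserves the joint law, and it changes neither the families nor their types. Writing $\sum_G$ for the sum over families whose type is in $G$, we get
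\begin{multline}\label{swap}
\E\sum\nolimits_G\one\{\xi_z\in J_-,\,\xi'\in J_+\}\,\chi(\pi)F(Y)\psi(V)\\
=\E\sum\nolimits_G\one\{\xi_z\in J_+,\,\xi'\in J_-\}\,\chi(\pi')F(Y')\psi(V').
\end{multline}
Consider a non-zero term on the right. There $\pi\ge\pi'\ge\eta^2/2$ and $Y'=Y(1-\pi+\pi\xi'/\xi_z)$. So there are constants $1<R_1\le R_2$, depending only on $\eta$ and $J_\pm$, such that
$$Y/R_2\le Y'\le Y/R_1,\qquad V/R_2\le V'\le V.$$
Also $V-V'\le Z(b,z)(u(z)-u_a(z))$, while $Z(b,z)u_a(z)=\pi Y\ge\eta^2y_0/2$. By Lemma \ref{fam}(ii), $V-V'\to0$ as $k\to\infty$, uniformly over such terms. The same holds for the terms in which $\chi(\pi')F(Y')\psi(V)\ne0$.

Only families with $Y\ge y_0$ and $V\le2KR_2$ matter, and there are at most $1+2KR_2/y_0$ of them. Sum \eqref{swap} over $z\in\LL_k$. Dominated convergence allows us to replace $V'$ by $V$, with an error $o(1)$. Average over the levels $k_j$ and pass to the limit. Finally let $F$ increase to $\one_{(y,\infty)}$. With the notation
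$$\Phi^\pm_G(y)=\E\sum\nolimits_Gp^\pm(a)\,\psi(V)\one\{Y>y\},$$
we obtain
\begin{equation}\label{balance}
\Phi_G^-(R_2y)\le\Phi^+_G(y)\le\Phi_G^-(R_1y)\qquad(y>0).
\end{equation}
At most two families satisfy both $Y>K$ and $V\le2K$. Hence $\Phi^\pm_G(y)\le2\P(u(b)>y)$ for $y\ge K$.

\emph{Step 3: conclusion.} First take $G=\{p^+>0,\ p^+\ge p^-\}$. By \eqref{balance}, $\Phi^+_G(y)\le\Phi^+_G(R_1y)$. Iterating this gives $\Phi_G^+=0$. Since $b$ and $K$ are arbitrary, a.s.\ every family with $p^+>0$ has $p^+<p^-$.

We can therefore choose $\delta>0$ and $\rho\in(0,1)$ such that, with positive probability, some family has its type in
$$G=\{\delta\le p^+\le\rho p^-\}.$$
Let $\cS$ be the collection of these families. Now \eqref{balance} gives $\Phi^-_G(R_2y)\le\rho\,\Phi^-_G(y)$, so $\Phi_G^-(KR_2^n)\le2\rho^n$. Since $p^-\ge\delta$ on $G$, this proves (a) with $C=2/(\delta\rho)$ and $\theta=\min\{1,\log(1/\rho)/\log R_2\}$.

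For (b), choose $a\in\cS$ with $u_a(b)>y$, on the event that there is one. The averages of $p_{k_j}^+(a,b)$ converge to $p^+(a)\ge\delta$, and $p_k^+\le1$. So, for infinitely many $k$, we have $p_k^+(a,b)>0$ with probability at least $\alpha\delta/2$. This inequality implies that $\pi_b^a(z)\ge\eta^2/2$ for some $z\in\LL_k$.
\end{proof}

\subsection{Inserting generations}

\begin{lem}\label{insert}
Suppose that $u$ is non-zero with positive probability. There are $\theta\in(0,1]$ and a random solution $v$ of \eqref{she}, with $0\le v\le u$ and $\P(v\not\equiv0)>0$, for which the variables
$$v(b)^\theta\,\E[Z(o,\zeta)^\theta]$$
form a tight family. Here $b$ and $\zeta$ range over the pairs of sites of $\LL$ that have the same spatial coordinate.
\end{lem}
\begin{proof}
For such pairs, $b'=b-\zeta$ has the form $(2j,0)$. So the law of $u(b')$ does not depend on the pair. We may assume that $\zeta$ can be reached from $o$ and has level $m\ge1$. For large $k$, consider the three objects
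$$\big(Z(b',z-\zeta)\big)_{z\in\LL_k},\qquad\text{the weights in the levels }k-m+1,\dots,k,\qquad\cG_k.$$
They are independent, and the first has the law of $(Z(b,z))_{z\in\LL_k}$.

\emph{Case 1: $u$ is delocalized.} Put $A_z=Z(b',z-\zeta)u(z)$ for $z\in\LL_k$. Then $\sum A_z$ has the law of $u(b)$, and $\max A_z\to0$ in probability. Moreover
$$u(b')\ge\sum_zA_z\,Z(z-\zeta,z).$$
The variables $Z(z-\zeta,z)$ are independent of $(A_z)$. They are identically distributed and square integrable, with finite range of dependence. By Chebyshev's inequality, the right side is $\E[Z(o,\zeta)]\sum A_z+o(1)$ in probability. Hence
$$\P\big(u(b)\,\E Z(o,\zeta)>x\big)\le\P(u(b')\ge x).$$
The lemma holds with $v=u$ and $\theta=1$.

\emph{Case 2: $u$ is not delocalized.} We use the notation of Lemma \ref{tail}. Suppose that $\P(\exists a\in\cS:u_a(b)>y)\ge\alpha$. Put $y'=\eta^2y/2$, and choose $K=K(\alpha)$ with $\P(u(o)>K/2)\le\alpha\delta/4$. By Lemma \ref{tail}(b), for infinitely many $k$ the event
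$$E_k=\{\exists a\in\cS,\ \exists z\in\LL_k:\ Z(b',z-\zeta)u_a(z)\ge y'\}$$
has probability at least $\alpha\delta/2$. On $E_k$, select such a pair $(a,z)$ without looking at the weights in the levels $k-m+1,\dots,k$.

Let $\mathcal D$ be the set of sites, other than $z-\zeta$, that lie on a path from $z-\zeta$ to $z$. Replace the weights in $\mathcal D$ by fresh independent copies, and recompute $u$ below level $k$ by \eqref{she}. Mark the new values by primes. The new system has the same law as the old one, and it has the same collection $\cS$. Moreover
$$u'_a(b')\ge y'Z'(z-\zeta,z).$$
On $E_k$, the variable $Z'(z-\zeta,z)$ is independent of the old system and has the law of $Z(o,\zeta)$.

The rest of the mass hardly benefits from the change. Indeed, with $R=\prod_{x\in\mathcal D}\max\{1,\xi'_x/\xi_x\}$,
$$u'(b')-u_a'(b')\le u(b')+R\sum_{x\in\mathcal D}Z(b',x)\big(u(x)-u_a(x)\big).$$
For $x\in\mathcal D$ we have $Z(b',x)u_a(x)\ge y'Z(z-\zeta,x)Z(x,z)$. The law of the minimum of these positive lower bounds does not depend on $k$, and neither does the law of $R$. By Lemma \ref{fam}(ii), the last term of the display therefore tends to $0$ in probability.

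The event $E_k\cap\{u(b')\le K/2\}$ has probability at least $\alpha\delta/4$. Apply Lemma \ref{tail}(a) to the new system at $b'$, and let $k\to\infty$. We obtain
$$\frac{\alpha\delta}4\,\P\big(Z(o,\zeta)>e^tK/y'\big)\le Ce^{-\theta t}\qquad(t\ge0).$$
Hence $y^{\theta/2}\,\E[Z(o,\zeta)^{\theta/2}]\le C(\alpha)$, where the constant does not depend on $b$, $\zeta$ or $y$.

This shows that the variables $\sup_{a\in\cS}u_a(b)^{\theta/2}\,\E[Z(o,\zeta)^{\theta/2}]$ are tight. The lemma follows, with exponent $\theta/2$, by taking $v=u_a$ for a measurably chosen $a\in\cS$, and $v=0$ if $\cS$ is empty.
\end{proof}

\subsection{Proof of Proposition \ref{nosol}}

Suppose that $u$ is non-zero with positive probability, and take $v$ and $\theta$ from Lemma \ref{insert}. If $v(b)>0$ for some $b$, then $v(-2j,0)>0$ for all large $j$. After an even shift of the levels, we may thus assume that $\P(v(o)>0)>0$.

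Lemma \ref{insert} with $b=o$ shows that $\E Z(o,(2n,0))^\theta$ is bounded in $n$. By concatenation and symmetry,
$$\big(\E Z(o,(n,x))^\theta\big)^{2j}\le\E Z(o,(2jn,0))^\theta\qquad(j\ge1).$$
So $\E Z(o,\zeta)^\theta\le1$ for all $\zeta$. For $x\in\Z^d$ put
$$H(x)=-\frac1\theta\,\sup_n\log\E Z(o,(n,x))^\theta.$$
This function is subadditive, and $0\le H(x)\le C|x|$. Hence $N(x)=\lim_jH(jx)/j$ extends to a sublinear function on $\R^d$, and
$$N(x)\le H(x)\le N(x)+o(|x|).$$
We can write $N(x)=\max_{\lambda\in\Delta}\lambda\cdot x$, where $\Delta=\{\lambda:\lambda\cdot x\le N(x)\text{ for all }x\}$ is compact.

\emph{Step 1: the profile $e^{N}$ is not sustained.} For $\lambda\in\Delta$ we have $\lambda\cdot x\le H(x)$, so the moment hypothesis of Lemma \ref{frac} holds. Moreover
$$\E W_1^\lambda=\E\xi\cdot\frac1d\sum_i\cosh\lambda_i>1,$$
unless $\lambda=0$ and $\E\xi=1$. In that exceptional case we use Theorem A(iii) instead of Lemma \ref{frac}. Thus each $\lambda\in\Delta$ has a constant $\delta_\lambda>0$ such that $W_n^\lambda\le e^{-\delta_\lambda n}$ with high probability.

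Cover $\Delta$ by finitely many $\ell^\infty$ balls with centres $\lambda_i\in\Delta$ and radii $\delta_{\lambda_i}/2$. For $|x|\le n$ we have $e^{N(x)}\le\sum_ie^{\lambda_i\cdot x+\delta_{\lambda_i}n/2}$. So there is $\delta>0$ such that, with high probability,
\begin{equation}\label{decay}
\sum_xZ(o,(n,x))e^{N(x)}\le e^{-\delta n}.
\end{equation}

\emph{Step 2: $v$ lies below this profile.} Let $\eps\in(0,1)$ and $j=\lceil\eps n\rceil$. Choose sites $b=(n-j,y)$ with $|y|\le2n$, in number bounded uniformly in $n$, such that every $(n,x)\in\LL_n$ with $|x|\le n$ can be reached from one of them. By Lemma \ref{insert}, with high probability all these sites satisfy
$$v(b)\le e^{H(y)+\eps n}\le e^{N(y)+2\eps n}.$$
If $(n,x)$ can be reached from $b$, then $\E[Z(b,(n,x))^{-1}]\le(2d\,\E\xi^{-1})^j$. By a union bound, with high probability $Z(b,(n,x))\ge e^{-Cj}$ for all these pairs. Finally, $v(n,x)\le v(b)/Z(b,(n,x))$ and $N(y)\le N(x)+Cj$. So, with high probability,
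$$v(n,x)\le e^{N(x)+C'\eps n}\qquad\text{for all }|x|\le n,$$
where $C'$ does not depend on $\eps$.

Together with \eqref{decay}, this gives
$$v(o)=\sum_xZ(o,(n,x))v(n,x)\le e^{(C'\eps-\delta)n}$$
with high probability. Taking $\eps<\delta/C'$ yields $v(o)=0$ a.s., a contradiction. \qed

\section{Further discussion}\label{disc}

The condition $\E\xi\ge1$ in Theorem \ref{mass} cannot be dropped. Suppose that $\E\xi<1$, and choose $\lambda$ with $\E W_1^\lambda=1$. If the polymer with tilt $\lambda$ is in weak disorder, then
$$u(b)=\lim_n\sum_xZ(b,(n,x))e^{\lambda\cdot x}$$
is a non-zero stationary solution whose law is not translation invariant. It is natural to expect that all equilibria are then superpositions of such solutions, but this is not proved here.

In strong disorder there is a second notion of criticality, where the weights are rescaled so that $n^{-1}\log W_n\to0$. Then $\E\xi>1$, and Theorem \ref{mass}(iii) shows that the mass process has no non-zero equilibrium. This depends on the geometry of $\Z^d$. On a tree the analogous equation is the smoothing transform, which does have fixed points at this normalization \cite{DL}. The difference comes from Lemma \ref{frac}, whose proof uses polynomial volume growth.

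For the particle system at this second critical point, the proof of Theorem \ref{charac}(ii) still excludes the equilibria for which the conditional mean $u$ is finite. Whether there is one with $u$ infinite remains open.

\end{document}
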